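# Universal Relations to All Orders for Fermions with Large Scattering Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Tan relations give the leading short-distance and large-momentum behavior of two-component fermions with zero-range interactions. We prove that these are the first terms of a complete asymptotic expansion. For any particle numbers, any scattering length, and any state with finite energy moments, the entire reduced density matrix of a ball of radius $r$ has an expansion in trace norm to all orders in $r$. Up to integers, the exponents are sums of two energy levels of harmonically trapped atoms in the unitary limit. Each order $r^\Delta$ involves finitely many Wilson coefficients, which are the same for all systems and are fixed by at most $\Delta/2$ atoms. This establishes the equal-time operator product expansion for number-conserving products in the Zero-Range Model. We deduce the tail of the momentum distribution to all orders, and a new relation between the contact and the entanglement spectrum.

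## 1 Introduction

Fermions with two spin states and a large scattering length $a$ obey relations that do not depend on their state. Tan showed that the momentum distribution falls off as $C/k^4$ and that the same quantity $C$, the contact, counts pairs at short distances [1]. Braaten and Platter recognized these relations as leading terms of an operator product expansion (OPE) [2]. The review [3] develops that point of view, taking the validity of the OPE as its starting point.

Several terms beyond the contact are now known. They include the $1/k^6$ tail [4,5] and the three-body contact [6,7,8]. The exponent for a shrinking cluster has been related to its energy in a harmonic trap [7,9,10]. The many-body derivations assume either the OPE or a factorized wavefunction that can be integrated over the remaining atoms. At high orders, that integration cannot be done term by term, because the coefficients are too singular when another atom approaches the cluster.

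At $1/a=0$, conformal symmetry gives an argument for convergence of the OPE in sectors with nonzero particle number [11]. It does not reach the number-conserving products in the Tan relations. Those have been studied within conformal field theory in Refs. [12,13], and Ref. [13] associates them with pairs of trap states. Among rigorous results, Moser and Seiringer proved the leading Tan relations [14], and Goto proved stability for all particle numbers [15]. We know of no earlier proof of an expansion to all orders.

We give such a proof here. It treats all observables in a small ball at once, a formulation of the OPE that follows Bostelmann's work in relativistic field theory [16]. We also adapt Kondrat'ev's analysis of conical singularities [17] and the idea behind Melrose's push-forward theorem [18]. The main step is an induction on the number of atoms that controls the other atoms at every distance from the ball.

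Section 2 states the relations. Section 3 discusses the higher terms and the scope of the results. Section 4 contains the derivations.

## 2 The Universal Relations

We set $\hbar=m=1$ and consider $N=N_1+N_2$ atoms in spin states $\sigma=1,2$. The Hamiltonian $H$ is that of the Zero-Range Model, constructed in Section 4.1. The inverse scattering length is any real number, and the external potential $V\ge0$ is any smooth function.

We call a state *regular* if all moments of $H$ are finite. Examples are eigenstates, wave packets and mixtures of bounded energy, and canonical ensembles whose partition function is finite at all temperatures. Mixed states are represented by wavefunctions with values in an auxiliary Hilbert space $\mathcal K$, which is traced over.

### 2.1 The state of a small ball

Let $\rho_r(\mathbf R)$ be the reduced density matrix of the ball of radius $r$ around $\mathbf R$, rescaled to act on the Fock space of the unit ball. For $\mathbf R=0$, its block with $\nu=\nu_1+\nu_2$ atoms is

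$$
\rho_r(Y,Y')=\binom{N_1}{\nu_1}\binom{N_2}{\nu_2}\,r^{3\nu}\int_{|z_i|>r}dZ\;\Psi(rY,Z)\,\Psi^*(rY',Z).\tag{1}
$$

Let $\mathbb D_0=\{0\}$. For $n\ge1$, let $\mathbb D_n$ be the set of numbers $E+E'+j$ with $j=0,1,2,\dots$. Here $E$ and $E'$ are eigenvalues of $n$ atoms, with the same spin populations, at $1/a=0$ in the potential $x^2/2$. We will show that these spectra are discrete and that

$$
E\ge n.\tag{2}
$$

The union $\mathbb D$ of the sets $\mathbb D_n$ therefore has finitely many points below any bound.

> **Short-distance expansion to all orders.** For each $\Delta\in\mathbb D$, there are finitely many polynomials $W_{\Delta\alpha}$ with trace-class coefficients such that, for every regular state, every positive $\gamma\notin\mathbb D$, and $0<r\le1$,
> $$
> \Big\|\rho_r(\mathbf R)-\sum_{\Delta<\gamma}\sum_\alpha r^\Delta\,W_{\Delta\alpha}(\ln r)\,\langle O_{\Delta\alpha}(\mathbf R)\rangle\Big\|_1\le K\,\big\langle(1+|H|)^{2k}\big\rangle\,r^\gamma .\tag{3}
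> $$
> The $W_{\Delta\alpha}$ do not depend on $N_1$, $N_2$, $a$, $V$, $\mathbf R$, or the state. They are determined by systems of at most $\Delta/2$ atoms. The numbers $\langle O_{\Delta\alpha}(\mathbf R)\rangle$ are linear in the state and depend only on its restriction to an arbitrarily small neighborhood of $\mathbf R$.

The integer $k$ depends on $N$ and $\gamma$. The constant $K$ also depends on bounds for $|1/a|$ and for finitely many derivatives of $V$ within unit distance of $\mathbf R$.

Smeared fermion fields are bounded operators. Tracing Eq. (3) against a number-conserving product of such fields therefore gives its OPE, with a controlled remainder. Powers of $1/a$ are absorbed into the operators, so that $\mathcal C/a$, for example, has dimension 5.

### 2.2 Tail of the momentum distribution

The next relation involves an integral over space. We assume either that $V$ and all its derivatives are bounded, or that they are polynomially bounded and every $H^j\Psi$ has finite position moments of all orders.

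> **Momentum tail to all orders.** For every regular state, every Schwartz function $f$, and every $\gamma>3$ outside $\mathbb D$,
> $$
> \int\!\frac{d^3k}{(2\pi)^3}\,f(\mathbf k/\Lambda)\,n_\sigma(\mathbf k)=\sum_{3\le\Delta<\gamma}\sum_\alpha\Lambda^{3-\Delta}\,p^{f,\sigma}_{\Delta\alpha}(\ln\Lambda)\int\! d^3R\,\langle O_{\Delta\alpha}(\mathbf R)\rangle+O(\Lambda^{3-\gamma})\tag{4}
> $$
> as $\Lambda\to\infty$, with universal polynomials $p^{f,\sigma}_{\Delta\alpha}$. If $f(\mathbf q)=O(q^2)$ at the origin, the leading term is obtained by replacing $n_\sigma(\mathbf k)$ by $C/k^4$.

After smooth averaging, $n_\sigma(\mathbf k)$ thus has a complete expansion in the powers $k^{-\Delta}$, possibly multiplied by logarithms.

### 2.3 Entanglement spectrum

Equation (3) contains new information already at the order of the contact. Let $n_\sigma$ and $\mathcal C$ be the number densities and the contact density at $\mathbf R$.

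> **Entanglement spectrum of a small ball.** In every regular state, the eigenvalues of $\rho_r(\mathbf R)$ are those in the table below. The absolute errors, together with all remaining eigenvalues, sum to $O(r^{5-\epsilon})$ for every $\epsilon>0$.

| Content of the ball | Multiplicity | Eigenvalue |
|---|---|---|
| empty | 1 | $1-\frac43\pi r^3(n_1+n_2)+\frac14\mathcal Cr^4$ |
| one atom of spin $\sigma$, angular momentum $0$ | 1 | $\frac43\pi r^3n_\sigma-\frac13\mathcal Cr^4$ |
| one atom of spin $\sigma$, angular momentum $l\ge1$ | $2l+1$ | $\dfrac{\mathcal Cr^4}{(2l-1)(2l+1)^2(2l+3)}$ |
| one atom of each spin | 1 | $\frac14\mathcal Cr^4$ |

The last line is the known count of pairs [1,3]. The tower with $l\ge1$ comes from close pairs that are cut by the surface of the ball. Entanglement spectra of this gas have previously been studied numerically by Porter and Drut [19].

## 3 What Are the Higher Terms?

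The sets $\mathbb D_1$ and $\mathbb D_2$ consist of integers. Equation (2) shows that clusters of five or more atoms contribute no exponent below 10. The search for the first noninteger exponent is therefore reduced, for every $N$, to the three- and four-body problems.

We take their lowest energies from the literature. The exact three-body solution gives $E_3=4.2727\ldots$, with angular momentum 1 [8,20]. Numerical calculations give $5.01$ for $2+2$ atoms and $6.58$ for $3+1$ atoms [21]. The four-body values are used only for the next statement, and only through the fact that they exceed $E_3$.

> **Three-body contact.** Given these few-body energies, the first noninteger exponent in Eqs. (3) and (4) is $\Delta_*=2E_3=8.5454\ldots$. Its term has no logarithm. It is a universal linear function of two $3\times3$ matrices, which are the leading coefficients of the $2+1$ and $1+2$ blocks of $\rho_r$.

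The traces of these matrices are, up to normalization, the densities of the three-body contacts of Ref. [8].

The results have three limitations. The expansion is asymptotic, and we do not claim convergence. It concerns equal times, so it does not cover high-frequency tails. Finally, although the exponents and Wilson coefficients are independent of $N$, our bound on the remainder is not, so we do not prove that the expansion commutes with the thermodynamic limit.

## 4 Derivations of the Universal Relations

Throughout, $K$ denotes constants with the dependence described after Eq. (3).

### 4.1 Zero-Range Model

Stability was proved in Ref. [15] by a lattice method. We need further properties of the Hamiltonian, so we give a direct construction.

**Definition.** Write $X=(x_1,\dots,x_N)$. Let $\Sigma$ be the set where some atom coincides with two atoms of the opposite spin. For a collection $M$ of disjoint opposite-spin pairs, let $U_M$ be the open cone where no other opposite-spin pair coincides. These cones cover the complement of $\Sigma$. Put $r_{ij}=|x_i-x_j|$ and $J_M=\prod_{(ij)\in M}r_{ij}^{-1}$. For $\Psi$ with compact support in $U_M$, define

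$$
\mathcal E(\Psi)=\frac12\int J_M^2\,|\nabla(\Psi/J_M)|^2,\qquad C(\Psi)=16\pi^2\sum_{(ij)\in M}\Big\|\lim_{r_{ij}\to0}r_{ij}\Psi\Big\|^2.\tag{5}
$$

For $\Psi$ with compact support disjoint from $\Sigma$, choose smooth $\chi_\beta$, each supported in one cone, with $\sum\chi_\beta^2=1$ near that support. Set

$$
\mathcal E(\Psi)=\sum_\beta\Big[\mathcal E(\chi_\beta\Psi)-\tfrac12\|\Psi\nabla\chi_\beta\|^2\Big],\qquad C(\Psi)=\sum_\beta C(\chi_\beta\Psi).\tag{6}
$$

Let $\mathcal D$ consist of those $\Psi$ that have finite $\mathcal E$ and are antisymmetric within each spin state. The Hamiltonian is defined by the closure on $\mathcal D$ of the form

$$
h=\mathcal E-\frac{C}{4\pi a}+\Big\langle\sum_iV(x_i)\Big\rangle .\tag{7}
$$

Its natural boundary condition is the Bethe–Peierls condition $\Psi\propto1/r_{ij}-1/a$. Taking the closure introduces no additional interaction at $\Sigma$. We now show that the definition is consistent.

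**A monotone regularization.** Let $v=e^{t\nabla^2/2}\delta_y$ be a Gaussian centered at $y$, and let $\psi_\sigma(v)$ be the corresponding annihilation operator. Define $B_t=\psi_2(v)\psi_1(v)$, $g_t=4\pi^{3/2}t^{1/2}$, $\Phi_t=g_tB_t$, and

$$
T_t=\Big\langle\sum_i\tfrac12p_i^2e^{-tp_i^2}\Big\rangle,\qquad Q_t=T_t-g_t\|B_t\Psi\|^2 .
$$

Norms of many-body vectors that depend on $y$ include an integral over $y$. A dot denotes $d/dt$. Since $\|v\|^2=(4\pi t)^{-3/2}$, we have $\dot g_t=g_t^2\|v\|^2$. The fermionic bound $\|\psi_\sigma(v)\|\le\|v\|$ gives

$$
\|\dot B_t\Psi\|^2\le2\|v\|^2\sum_\sigma\|\psi_\sigma(\dot v)\Psi\|^2=-\|v\|^2\,\dot T_t .
$$

It follows that

$$
-\dot Q_t\ge\frac{g_t^2}{\dot g_t}\|\dot B_t\Psi\|^2+\dot g_t\|B_t\Psi\|^2+2g_t\,\mathrm{Re}\langle B_t\Psi,\dot B_t\Psi\rangle=\frac{\|\dot\Phi_t\Psi\|^2}{\dot g_t}.
$$

By scaling, the operator norms of $Q_t$ and $\Phi_t$ are proportional to $t^{-1}$ and $t^{-1/4}$. Hence $Q_t\ge0$, and $Q_t$ increases as $t\downarrow0$ to a closed form $Q$. The Cauchy–Schwarz inequality gives $\|(\Phi_s-\Phi_t)\Psi\|^2\le g_tQ$ for $s<t$. Therefore

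$$
\|\Phi_s\Psi\|^2\le K\big(t^{1/2}Q(\Psi)+t^{-1/2}\|\Psi\|^2\big),\qquad s\le t.\tag{8}
$$

**Identification of the limit.** Consider first one pair with total momentum $P$. The operator of $Q$ extends the free Hamiltonian on smooth functions vanishing near $r_{12}=0$. Every such self-adjoint extension has a form domain consisting of functions $\Psi(\mathbf k)=A/(k^2+1)+\varphi(\mathbf k)$, where $\varphi$ has finite kinetic energy [22].

With $\int_k=\int d^3k/(2\pi)^3$, we have

$$
\int_k\frac{e^{-tk^2}}{k^2+1}=\frac1{g_t}-\frac1{4\pi}+o(1),\qquad\int_k\frac{k^2e^{-tk^2}}{(k^2+1)^2}=\frac1{g_t}-\frac3{8\pi}+o(1).
$$

The kinetic symbol differs from $k^2e^{-tk^2}$ by a uniformly bounded function that tends to $P^2/4$. For Schwartz $\varphi$, we obtain $\|\Phi_t\Psi\|^2\to|A|^2$ and

$$
Q=\int_k(k^2+1)|\varphi|^2+\frac{|A|^2}{4\pi}+\Big(\frac{P^2}4-1\Big)\|\Psi\|^2 .
$$

These are the forms (5) in momentum space. Monotonicity and Eq. (8) extend the result to all $\varphi$. Thus $Q=\mathcal E$ for one pair, including equality of domains.

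For $\Psi$ compactly supported in $U_M$, with no symmetry required, the pairs outside $M$ contribute $O(e^{-\mathrm{const}/t})$. The limits of $Q_t$ and $\|\Phi_t\Psi\|^2$ are then given by Eq. (5).

On the support of a general $\Psi\in\mathcal D$, the operator $\sum\chi_\beta Q_t\chi_\beta-Q_t$ has the kernel

$$
-\tfrac12\sum_\beta[\chi_\beta(X)-\chi_\beta(X')]^2\,Q_t(X,X').
$$

This operator is bounded uniformly in $t$, because $Q_t(X,X')$ has Gaussian range $\sqrt t$ and absolute integral $O(1/t)$. Its kinetic part tends weakly to $\frac12\sum|\nabla\chi_\beta|^2$. Its interaction part is concentrated at $r_{ij}\lesssim\sqrt t$ and tends weakly to zero. The corresponding error for $\Phi_t^\dagger\Phi_t$ is $O(g_t)$.

The limits are therefore given by Eq. (6), which is thus independent of the $\chi_\beta$. As a restriction of $Q$, the form $\mathcal E$ is nonnegative and closable. By Eq. (8), $C$ is infinitesimally bounded relative to $\mathcal E$, so $h$ is closable and bounded below.

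The identity $g_tT_t=g_tQ_t+\|\Phi_t\Psi\|^2$ also gives, on the form domain,

$$
g_tT_t\le K\big(\mathcal E+\|\Psi\|^2\big)\quad(t\le1),\qquad\lim_{t\to0}g_tT_t=C.\tag{9}
$$

Summing over dyadic shells bounds the number of atoms with momentum above $\Lambda\ge1$ by $K(\mathcal E+\|\Psi\|^2)/\Lambda$. A family of wavefunctions with common bounded support and bounded $\mathcal E+\|\Psi\|^2$ is therefore precompact.

**Proof of Eq. (2).** For normalized $\Psi\in\mathcal D$, let $\hat n$ be the operator whose kernel is the real part of the spin-averaged one-body density matrix. For real $f$, set $f_s=\exp[-s(\hat n+\epsilon)^{-1/2}]f$. Then

$$
\sum_\sigma\|\psi_\sigma(\partial_sf_s)\Psi\|\le2\langle\partial_sf_s,\hat n\,\partial_sf_s\rangle^{1/2}\le2\|f_s\| .
$$

Integrating the derivative of $\psi_2(f_s)\psi_1(f_s)\Psi$ gives

$$
\|\psi_2(f)\psi_1(f)\Psi\|\le2\int_0^\infty\|f_s\|^2ds=\langle f,(\hat n+\epsilon)^{1/2}f\rangle .
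$$

Let $\epsilon\to0$, and regard the kernel of $\hat n^{1/2}$ as a pair wavefunction. It has squared norm $N/2$, and the same $T_t$ and trap energy as $\Psi$. Taking $f=v$ shows that its $Q_t$ is no larger than that of $\Psi$. The lowest trap energy of a unitary pair is $\frac32+\frac12=2$, so the trap energy of $\Psi$ is at least $N$. ∎

### 4.2 Separating the spectators

Choose $\mu$ so large that $H+\mu\ge1$ for all Hamiltonians below. Put $L=(H+\mu)^{1/2}$ and $\|\Psi\|_k=\|L^{2k}\Psi\|$.

**Lemma 1.** *Let $G$ be the set where given numbers of atoms of each spin lie in $|x|<\ell$ and all others lie in $|x|\ge4\ell$. On $G$, the wavefunction $\Psi$ coincides with a wavefunction $\tilde\Psi$ of the inner atoms, whose auxiliary space includes the outer atoms, such that $\|\tilde\Psi\|_k\le K\|\Psi\|_k$. The norm on the left refers to the Hamiltonian of the inner atoms alone, and $K$ may depend on $\ell$.*

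*Proof.* For a real, bounded, symmetric Lipschitz function $\chi$, Eqs. (5) and (6) give

$$
\mathrm{Re}\,h(\chi^2\Psi,\Psi)=h(\chi\Psi)-\tfrac12\|\Psi\nabla\chi\|^2.\tag{10}
$$

Adding this identity for $\chi$ and for $(\mathrm{const}-\chi^2)^{1/2}$ shows that multiplication by $\chi$ is bounded on the form domain. Equation (10) therefore holds there, and $h$ vanishes between functions with separated supports.

Taking exponential weights in Eq. (10) gives the Davies–Gaffney bound

$$
|\langle u,e^{-tL^2}u'\rangle|\le e^{-d^2/4t}\|u\|\|u'\|
$$

for supports a distance $d$ apart. This bound implies that $\cos(sL)$ enlarges supports by at most $|s|$ [23].

Let $\tilde H$ be the sum of the Hamiltonians of the inner and outer atoms, and put $\tilde L=(\tilde H+\mu)^{1/2}$. It has the same propagation property. Set $\delta=\ell/4$. On functions supported within $3\delta$ of $G$, the forms of $H$ and $\tilde H$ agree, together with their domains. Indeed, products of functions from the two spaces $\mathcal D$ form a core for $\tilde H$, both forms are given there by Eqs. (5) and (6), and approximating sequences can be cut off using Eq. (10).

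For $u$ supported in $G$ and $|s|\le\delta$, uniqueness for the wave equation now gives $\cos(sL)u=\cos(s\tilde L)u$.

Choose an even Schwartz function $f$ with $f(0)=1$ whose Fourier transform is supported in $[-\delta/k,\delta/k]$. Define

$$
f_0=1-(1-f)^k,\qquad f_1(z)=\frac{1-f_0(z)}{z^{2k}} .
$$

Both are $O((1+z^2)^{-k})$. By the Paley–Wiener theorem, both have Fourier transforms supported in $[-\delta,\delta]$. With $G'$ the $\delta$-neighborhood of $G$, set

$$
\tilde\Psi=f_0(\tilde L)\,1_{G'}\Psi+f_1(\tilde L)\,1_{G'}L^{2k}\Psi .\tag{11}
$$

For $u$ supported in $G$, the vectors $f_i(\tilde L)u=f_i(L)u$ are supported in $G'$. Since $f_0+z^{2k}f_1=1$, we get $\langle u,\tilde\Psi\rangle=\langle u,\Psi\rangle$.

Finally, $\|\tilde L^{2k}\tilde\Psi\|\le K\|\Psi\|_k$. The two terms in $\tilde H$ commute and are bounded below, so this controls the inner Hamiltonian separately. ∎

### 4.3 Shrinking all the atoms

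Define $\Psi_\lambda(X)=\lambda^{3N/2}\Psi(\lambda X)$ for $0<\lambda\le1$. This is a state of the system with parameters $\lambda/a$ and $\lambda^2V(\lambda x)$, whose Hamiltonian is unitarily equivalent to $\lambda^2H$. Thus $\|\Psi_\lambda\|_k\le K\|\Psi\|_k$, and all our constants are uniform in $\lambda$.

**Lemma 2.** *For every $\gamma$ that is not one of the exponents below, there is a $k$ such that*

$$
\Psi_\lambda=\sum_{E<\gamma}\sum_p\lambda^E(\ln\lambda)^p\,\phi_{Ep}+O(\lambda^\gamma)\tag{12}
$$

*in $L^2$ on the set $\max|x_i|<1$. Each $E$ is an $N$-atom trap eigenvalue plus a nonnegative integer. Moreover $\phi_{Ep}\in\mathcal P_E\otimes\mathcal K$, where $\mathcal P_E$ is finite dimensional. This space and the finite range of $p$ depend only on $E$, $N_1$, and $N_2$. The coefficients and the remainder constant are bounded by $K\|\Psi\|_k$.*

*Proof.* Write $|X|=e^{-\tau}$, $\Omega=X/|X|$, and $\Psi=|X|^{1-3N/2}u(\tau,\Omega)$. Functions vanishing near $X=0$ are dense in $\mathcal D$ in the form norm. This is automatic when $0\in\Sigma$. In the remaining cases, a single pair or a single spin state, it follows from Hardy's inequality.

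Choose the $\chi_\beta$ to depend only on $\Omega$. Since $J_M$ is homogeneous, the radial part of Eq. (5) is $\frac12\int|u'+\mathrm{const}\cdot u|^2$, whose cross term is a total derivative. Hence

$$
\mathcal E=\frac12\int\big(\|u'\|^2+\|Su\|^2\big)d\tau,\qquad C=\int e^{-\tau}\langle u,\hat c\,u\rangle\,d\tau,\qquad\|\Psi\|^2=\int e^{-2\tau}\|u\|^2d\tau .
$$

To justify this notation, apply Section 4.1 to products $f(\tau)\phi(\Omega)$. The angular form is closable, and slowly varying $f$ shows that it is nonnegative, so it defines an operator $S\ge0$. Precompactness shows that $S$ has discrete spectrum. Equation (8) shows that $\hat c$ is bounded from $D(S)$ to its dual $D(S)^*$.

In the trap, each eigenvalue $s$ of $S$ gives a two-dimensional radial oscillator with energies $s+1+2j$. Equation (2), together with the one-atom energy $3/2$, gives $S\ge\frac12$.

Let $u_j$ correspond to $H^j\Psi$. For $j<k$,

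$$
-u_j''+S^2u_j=\frac{e^{-\tau}}{2\pi a}\,\hat c\,u_j-2e^{-2\tau}\sum_iV(e^{-\tau}\Omega_i)\,u_j+2e^{-2\tau}u_{j+1}.\tag{13}
$$

Say that a function on $\tau>0$ has *order* $\kappa$ if it is a finite sum of terms $e^{-z\tau}\tau^p\phi$, with $z<\kappa$ and $z\in\operatorname{spec}S+\mathbb N_0$, plus a remainder in $e^{-\kappa\tau}L^2$. All $u_j$ with $j<k$ have order 0 with values in $D(S)$.

Suppose $u_j$ and $u_{j+1}$ have order $\kappa$. Choose $0<\kappa'<\kappa+1$ outside $\operatorname{spec}S+\mathbb N_0$. By Taylor expansion of $V$, the right side of Eq. (13) has order $\kappa'$ with values in $D(S)^*$. We solve the equation in three parts.

1. Each term $e^{-z\tau}\tau^p\phi$ has a particular solution equal to $e^{-z\tau}$ times a polynomial of degree at most $p+1$. Its coefficients lie in $D(S)$ and are obtained from $\phi$ by fixed operators.

2. The remainder has a particular solution in $e^{-\kappa'\tau}L^2(D(S))$. This follows by Fourier transformation, since $[S^2-(\kappa'+i\omega)^2]^{-1}$ is bounded from $D(S)^*$ to $D(S)$ uniformly in $\omega$.

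3. What is left is a square-integrable homogeneous solution $\sum_se^{-s\tau}\phi_s$. The finitely many modes with $s<\kappa'$ join the sum, and the others join the remainder.

Thus $u_j$ has order $\kappa'$. For large enough $k$, iteration gives $u_0$ any prescribed order, with bounds linear in $\|\Psi\|_k$.

The coefficients at exponent $z$ are built from an eigenspace of $S$ and from coefficients at exponents at most $z-1$. Only finitely many fixed operators are involved, since $1/a$ and the Taylor coefficients of $V$ enter as scalars. By induction on $z$, the coefficients lie in fixed finite-dimensional spaces tensored with $\mathcal K$.

A term $e^{-z\tau}$ contributes $\lambda^{z+1}$ to $\Psi_\lambda$, and a remainder of order $\kappa$ contributes $O(\lambda^{\kappa+1})$. This gives Eq. (12). ∎

### 4.4 Combining two scales

A *monomial with exponent* $\Delta\ge0$ is a function $\xi^pe^{-\Delta\xi}$. We write $(f*g)(T)=\int_0^Tf(\xi)g(T-\xi)d\xi$.

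**Lemma 3.** *Let $F(\xi,\eta)$ take values in a Banach space. Suppose that, uniformly for $\xi,\eta\ge0$,*

$$
F=\sum_ie_i(\xi)\,\beta_i(\eta)+O(e^{-6\gamma\xi})=\sum_j\alpha_j(\xi)\,f_j(\eta)+O(e^{-6\gamma\eta}).\tag{14}
$$

*Here the sums are finite, $\alpha_j$ and $\beta_i$ are bounded, and $e_i$, $f_j$ are monomials whose exponents $\Delta_i$, $\Delta_j$ are below $6\gamma$ and different from $\gamma$ and $2\gamma$. Then there are constants $c_{ij}$ such that, with all indices restricted to exponents below $\gamma$,*

$$
\tilde\alpha_j=\alpha_j-\sum_ic_{ij}e_i=O(e^{-\gamma\xi}),\qquad\tilde\beta_i=\beta_i-\sum_jc_{ij}f_j=O(e^{-\gamma\eta}),
$$

$$
\int_0^TF(\xi,T-\xi)\,d\xi=\sum_ie_i*\beta_i+\sum_j\tilde\alpha_j*f_j+O(e^{-\gamma T/2}).\tag{15}
$$

*Up to the same error, the right side is a finite sum of monomials in $T$ with exponents among the $\Delta_i$ and $\Delta_j$.*

*Proof.* Enlarge both lists of monomials so that they are closed under lowering $p$. A combination of the $M$ monomials in such a list is determined by its values at $M$ points, by Rolle's theorem.

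There is therefore a linear combination $D_i(\xi)$ of evaluations at $\xi,\xi+1,\dots,\xi+M-1$ with $D_i(\xi)e_{i'}=\delta_{ii'}$. By translation, its weights are bounded by $e^{\Delta_i\xi}$ times a polynomial. Define $D'_j(\eta)$ in the same way for the $f_j$.

For $\Delta_i,\Delta_j<2\gamma$ and $|\xi-\eta|\le1$, applying $D_i(\xi)D'_j(\eta)$ to Eq. (14) gives

$$
D_i(\xi)\alpha_j-D'_j(\eta)\beta_i=O(e^{-2\gamma\xi}).
$$

Both terms consequently converge at this rate to a common limit $c_{ij}$.

Now let $\Delta_j<\gamma$. Truncate the first expansion in Eq. (14) at $2\gamma$, and apply $D'_j(\xi)$ in the second variable. The result is

$$
\alpha_j(\xi)=\sum_{\Delta_i<2\gamma}c_{ij}e_i(\xi)+O(e^{-\gamma\xi}).
$$

This proves the bound on $\tilde\alpha_j$. The bound on $\tilde\beta_i$ follows by symmetry.

With indices restricted to exponents below $\gamma$, we have the identity

$$
F-\sum e_i\beta_i-\sum\tilde\alpha_jf_j=F-\sum\alpha_jf_j-\sum e_i\tilde\beta_i .
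$$

The left side is $O(e^{-\gamma\xi})$ and the right side is $O(e^{-\gamma\eta})$. Integrating the smaller bound along $\xi+\eta=T$ gives Eq. (15).

Finally,

$$
(\tilde\alpha_j*f_j)(T)=\int_0^\infty\tilde\alpha_j(\xi)f_j(T-\xi)\,d\xi+O(e^{-\gamma T}),
$$

and the integral is a sum of monomials with exponent $\Delta_j$. The same argument applies to $e_i*\tilde\beta_i$. The convolution $e_i*f_j$ is exactly a sum of monomials with exponents $\Delta_i$ and $\Delta_j$. ∎

### 4.5 Induction on the number of atoms

Take $\mathbf R=0$, put $m(X)=\max_i|x_i|$, and let $\theta$ be the indicator function of $m<1$. For a bounded symmetric weight $w(X)$, define $\rho_r[w]$ by replacing the first factor $\Psi$ in Eq. (1) by $w\Psi$. It is linear in $w$. As a partial trace of a rank-one operator, it has trace norm at most $\|w\Psi\|\|\Psi\|$.

We prove two statements by induction on $N$.

**(a)** For at most $N$ atoms, $\rho_r[\theta]$ has an expansion in the terms $r^\Delta(\ln r)^p$ to any order. For a sufficiently large $k$, its coefficients and remainder constant are bounded by $K\|\Psi\|_k^2$.

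**(b)** Let $\mathcal W^N_\Delta$ be the span of the polynomials in $\ln r$ that multiply $r^\Delta$ in these expansions, and of their translates in $\ln r$, over all regular states and all $a$ and $V$. This space is finite dimensional, and $\mathcal W^N_\Delta=\mathcal W^{N-1}_\Delta$ unless $\Delta\in\mathbb D_N$.

Regular states are dense in the norm $\|\cdot\|_k$, so the coefficients for every state covered by (a) then lie in the same spaces. For $N=0$, the only term is a constant multiple of the vacuum projector. Assume both statements for fewer than $N$ atoms.

**Step 1: one atom is far away.** Let $w(m)\ge0$ be bounded and supported in $m\ge\frac12$. At most $N-1$ atoms can then lie in the $N$ shells

$$
4^{-j-1}\le|x|<4^{-j},\qquad j=1,\dots,N,
$$

so one shell is empty. Divide the configurations according to the first empty shell and the numbers of atoms inside it.

Each piece lies in a set $G$ as in Lemma 1, with $\ell=4^{-j-1}$ and fewer than $N$ inner atoms. On $G$, the weight of the piece is a function $w'\ge0$ of the outer atoms alone.

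For $r<\ell$, both factors in Eq. (1) are evaluated in $G$ with the same outer atoms. The contribution of the piece is therefore exactly $\rho_{r/\ell}[\theta]$ for the inner wavefunction $(\sqrt{w'}\,\tilde\Psi)_\ell$. Multiplication by $\sqrt{w'}$ acts only on the auxiliary space, so it preserves the bound in Lemma 1.

By the induction hypothesis, $\rho_r[w]$ has an expansion as in (a), with coefficients in $\mathcal W^{N-1}_\Delta$. For $\ell\le r\le1$, the remainder bound is automatic.

**Step 2: the scale of the farthest atom.** Let $w_*=1_{[1/2,1)}/\ln2$ and $w_0(m)=1_{[1/2,1)}(m)\log_2(2m)$. Then

$$
\theta=w_0(m)+\int_0^r\frac{d\lambda}\lambda\,w_*(m/\lambda)+\int_r^1\frac{d\lambda}\lambda\,w_*(m/\lambda).\tag{16}
$$

The first term is covered by Step 1. For the others, we use the trace-norm expansion supplied by Lemma 2:

$$
\operatorname{Tr}_{\mathcal K}\,\theta|\Psi_\lambda\rangle\langle\Psi_\lambda|\theta\sim\sum_{\Delta\in\mathbb D_N}\lambda^\Delta\,\Gamma_\Delta(\ln\lambda).\tag{17}
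$$

Each polynomial $\Gamma_\Delta$ lies in a fixed finite-dimensional space.

In the second term of Eq. (16), all atoms are inside the ball of radius $r$. Its contribution is the operator (17) at $\lambda=r$, multiplied on the left by a fixed bounded function.

The third term contributes $\int_0^TF(\xi,T-\xi)d\xi$ with $T=-\ln r$. Here $F(\xi,\eta)$ is $\rho_{e^{-\eta}}[w_*]$ evaluated in the state $\Psi_{e^{-\xi}}$. We check the two hypotheses of Lemma 3.

- By Step 1, $F$ has an expansion in $\eta$ to any order, uniformly in $\xi$.
- In $F$, both factors of Eq. (1) have all their atoms in the unit ball. Thus $F$ is obtained from the operator (17) by a linear map that is bounded uniformly in $\eta$. It therefore has an expansion in $\xi$ to any order, uniformly in $\eta$.

Lemma 3 applies with arbitrarily large $\gamma$, and its bounds are linear in the input bounds. This proves (a).

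**Step 3: universality.** Fix $\Delta$. By Step 1, the polynomial $e^{\Delta\eta}\sum_{\Delta_j=\Delta}\alpha_j(\xi)f_j(\eta)$ belongs to $\mathcal W^{N-1}_\Delta$ for every $\xi$. Since $c_{ij}=\lim D_i(\xi)\alpha_j$, the same holds with $\alpha_j$ replaced by $c_{ij}$ or by $\tilde\alpha_j$.

Consider the terms of exponent $\Delta$ in Eq. (15) that come from $\tilde\alpha_j*f_j$, or from $e_i*\beta_i$ with $\Delta_i\ne\Delta$. They are superpositions of translates and derivatives of those polynomials, so they lie in $\mathcal W^{N-1}_\Delta$.

The remaining terms come from $e_i*\beta_i$ with $\Delta_i=\Delta$ and from the second term of Eq. (16). These functions depend on the system only through $\Gamma_\Delta$, and they depend on it linearly. By uniqueness of asymptotic expansions, so do their coefficients.

Thus, modulo $\mathcal W^{N-1}_\Delta$, the coefficient of $r^\Delta$ is a fixed linear function of $\Gamma_\Delta$. This proves (b).

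**Conclusion.** Step 1 also applies to $w=1-\theta$. Hence $\rho_r$ itself has an expansion with coefficients in $\mathcal W^N_\Delta$. By Eq. (2), $\Delta\notin\mathbb D_N$ when $N>\Delta/2$, so

$$
\mathcal W^N_\Delta\subseteq\mathcal W^{\lfloor\Delta/2\rfloor}_\Delta\qquad\text{for every }N.\tag{18}
$$

Let the $W_{\Delta\alpha}$ be a basis of the space on the right, and let $\langle O_{\Delta\alpha}\rangle$ be the coordinates of the coefficient in this basis. They are linear in the state. They are local because they are determined by $\rho_r$ at arbitrarily small $r$. This proves Eq. (3). ∎

### 4.6 The leading terms

The exponents below 5 are 0, 3, and 4. By Eq. (18), their Wilson coefficients can be computed with at most two atoms.

For one atom, Taylor expansion of the wavefunction gives the one-atom kernel

$$
n_\sigma r^3+r^4(\mathbf u_\sigma\cdot x+\mathbf u_\sigma^*\cdot x').\tag{19}
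$$

The vacuum block is fixed by the trace.

For two atoms, $\Gamma_4$ is a multiple of $|\phi\rangle\langle\phi|$ with $\phi=1/(4\pi r_{12})$, because the lowest trap level is nondegenerate. By Step 3, one state suffices to find the new Wilson coefficient. Take $1/a=V=0$ and $\Psi=\zeta(|X|)\phi$, where $\zeta$ is a smooth cutoff equal to 1 for $|X|<2$. This state is regular, because it lies in a single eigenspace of $S$ and solves the zero-energy equation near the origin.

Its pair block is $r^4|\phi\rangle\langle\phi|$, with trace $r^4/4$. The multipole expansion gives each one-atom block of $\rho_r[\theta]$:

$$
\frac{r^3}{16\pi^2}\int_{r<|z|<1}\frac{d^3z}{|rx-z||rx'-z|}=\frac{r^3}{4\pi}+\frac{r^4}{4\pi}\sum_{l\ge0}\frac{(|x||x'|)^lP_l(\hat x\cdot\hat x')}{4l^2-1}+O(r^5).\tag{20}
$$

There is no logarithm. In a general state, these $r^4$ terms are multiplied by one common number and added to Eq. (19). The count of pairs identifies that number as $\mathcal C$.

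The $r^4$ kernel in Eq. (20) has eigenfunctions $|x|^lY_{lm}$, whose squared norm is $1/(2l+3)$. By the addition theorem, its eigenvalues are

$$
\frac1{(2l-1)(2l+1)^2(2l+3)} .
$$

The value for $l=0$ is $-\frac13$. The others, counted with multiplicity, sum to $\frac1{12}$. Each one-atom block thus contributes $-\frac14\mathcal Cr^4$ to the trace, and the vacuum block contributes $+\frac14\mathcal Cr^4$.

If $n_\sigma>0$, the term $\mathbf u_\sigma$ in Eq. (19) is removed by a unitary rotation of angle $O(r)$, with error $O(r^5)$. If $n_\sigma=0$, positivity of the one-atom and pair blocks forces $\mathcal C=0$ and $\mathbf u_\sigma=0$. The summed change of the ordered eigenvalues is bounded by the trace norm of the perturbation. This proves the table in Section 2.3.

With the few-body energies quoted in Section 3, $\Delta_*$ belongs to $\mathbb D_3$ and to no other $\mathbb D_n$. Hence $\mathcal W^2_{\Delta_*}=0$, and all its Wilson coefficients come from three atoms.

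For three atoms, $\Gamma_{\Delta_*}$ is a matrix on the three lowest angular modes. It has no logarithm, since the source in Eq. (13) has larger exponents. It is also the leading coefficient of the three-atom block. The convolutions in Eq. (15) create no logarithm at $\Delta_*$, because the $\Delta_j$ are integers. Step 3 now gives the three-body statement.

### 4.7 The momentum distribution

Let $\check f(x-x')$ be the kernel of $f(\mathbf p)$. Suppose first that $\check f$ is supported in $|x|<\frac12$. Choose a bounded $\zeta$ with the same support and $\int\zeta=1$. Let $A$ be the sum of $\zeta(x)f(\mathbf p)$ over the atoms of spin $\sigma$. It acts within the unit ball, and its norm on at most $N$ atoms is at most $N\|\zeta\|_\infty\|f\|_\infty$. We have

$$
\int\!\frac{d^3k}{(2\pi)^3}\,f(r\mathbf k)\,n_\sigma(\mathbf k)=r^{-3}\int\! d^3R\;\operatorname{Tr}[A\,\rho_r(\mathbf R)].\tag{21}
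$$

Only configurations with an atom within distance 1 of $\mathbf R$ contribute. We may therefore replace $\Psi$ by the vector (11), now with $\tilde L=L$, $\delta=1$, and $G'$ the set with an atom within distance 2 of $\mathbf R$. The coefficients and the remainder constant are then bounded by

$$
K\big(\|1_{G'}\Psi\|^2+\|1_{G'}L^{2k}\Psi\|^2\big).
$$

This is integrable over $\mathbf R$ when $V$ and its derivatives are bounded. If they grow polynomially, a preliminary rescaling by an inverse power of $1+|\mathbf R|$ shows that $K$ grows at most polynomially, and the position moments give integrability. Inserting Eq. (3) into Eq. (21) proves Eq. (4) for such $f$.

For a general Schwartz function, write $f=\sum_jf_j$, where $\check f_j$ is supported in $|x|<2^{j-1}$ and $\|f_j\|_\infty$ decreases faster than any power of $2^{-j}$. Apply the result to $f_j(2^{-j}\,\cdot\,)$ with $r=2^j/\Lambda$. The remainder is $O(\|f_j\|_\infty r^{\gamma-3})$. This bound also holds for $r>1$, where it dominates each term separately. The sum over $j$ converges and gives Eq. (4).

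It remains to identify the leading term. Adding the partial trace of the pair block to Eq. (20) extends the integral to all $|z|<1$. The $r^4$ kernel becomes $-|x-x'|/8\pi$. If $f=O(q^2)$, the terms from Eq. (19) drop out. The identity $|x|/8\pi=\int_q(1-\cos\mathbf q\cdot x)/q^4$ then gives the leading term

$$
\frac1\Lambda\int\!\frac{d^3q}{(2\pi)^3}\,\frac{f(\mathbf q)}{q^4}\int\! d^3R\;\mathcal C(\mathbf R).
$$

Taking $f=\frac12q^2e^{-q^2}$ and $\Lambda=t^{-1/2}$, and summing over spins, gives $g_tT_t\to\int d^3R\,\mathcal C$. By Eq. (9), this integral equals the contact $C$ that multiplies $1/a$ in the Hamiltonian (7). ∎

## References

1. S. Tan, Ann. Phys. **323**, 2952, 2971, 2987 (2008).
2. E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).
3. E. Braaten, *Universal Relations for Fermions with Large Scattering Length*, arXiv:1008.2922.
4. F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).
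5. S. B. Emmons, D. Kang, and L. Platter, arXiv:1604.07509.
6. D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).
7. S. Tan, arXiv:cond-mat/0412764.
8. F. Werner and X. Leyronas, arXiv:2211.09765.
9. F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006).
10. Y. Nishida and D. T. Son, Phys. Rev. D **76**, 086004 (2007).
11. W. D. Goldberger, Z. U. Khandker, and S. Prabhu, arXiv:1412.8507.
12. S. Pal, arXiv:1802.02262.
13. M. Boisvert, S. H. Fadda, J. Kulp, and R. M. Yazdi, arXiv:2510.26872.
14. T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).
15. Y. Goto, arXiv:2612.22150.
16. H. Bostelmann, J. Math. Phys. **46**, 082304 (2005).
17. V. A. Kondrat'ev, Trans. Moscow Math. Soc. **16**, 227 (1967).
18. R. B. Melrose, Int. Math. Res. Not. **1992**, 51 (1992).
19. W. J. Porter and J. E. Drut, arXiv:1605.07085.
20. F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).
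21. K. M. Daily and D. Blume, arXiv:1006.0769; D. Rakshit, K. M. Daily, and D. Blume, arXiv:1106.5958.
22. S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988), Chapter I.1.
23. A. Sikora, Math. Z. **247**, 643 (2004); T. Coulhon and A. Sikora, Proc. London Math. Soc. **96**, 507 (2008).
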